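\documentclass[a4paper,reqno]{amsart}

\usepackage{a4wide}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}^2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prb}{\mathbb{P}}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\smat}{\mathcal{S}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\tG}{\widetilde G}
\newcommand{\tU}{\widetilde U}
\newcommand{\tF}{\widetilde F}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prp}{Proposition}
\newtheorem{assum}{Assumption}
\newtheorem{rmk}{Remark}

\title[Loss of skewness for a turbulent velocity field]{Gaussian mixture limit and loss of skewness
  for the turbulent velocity field of Chevillard, Robert and Vargas}
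\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We determine the limit of vanishing regularization for the random velocity field
  that Chevillard, Robert and Vargas proposed as a model of three-dimensional turbulence.
  In this model, a vector white noise is multiplied by the exponential of a log-correlated symmetric matrix
  that is built from the same noise.
  The dependence was expected to produce the energy transfer required by Kolmogorov's four-fifths law,
  but even the existence of a limit was open.
  Combining Malliavin calculus with a decomposition of the matrix exponential into directions,
  we prove convergence in law for every value of the intermittency parameter $\gamma$.
  For $\gamma^2<3/2$, the limit is a mixture of centered Gaussian fields,
  and it is the same as if matrix and noise were independent.
  For $\gamma^2\ge3/2$, it is zero.
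  In particular, the limit is always symmetric, and the four-fifths law fails.
  We also prove convergence of moments, and we find the rate at which the third order structure function disappears.
\end{abstract}

\maketitle

\section{Introduction}

We study the limit $\eps\to0$ of the random velocity field
\begin{align}
  \label{eq.u}
  u_\eps(x) = -\frac1{c_\eps}\int_{\R^3}\phi_\eps(|x-y|)\,(x-y)\wedge e^{\gamma X_\eps(y)}W(\dd y), \qquad x\in\R^3 .
\end{align}
Here $W$ is an $\R^3$-valued Gaussian white noise on $\R^3$, $\gamma>0$ is the intermittency parameter,
and $c_\eps$ is a normalizing constant.
The exponent is the field of symmetric traceless matrices
\begin{align}
  \label{eq.X}
  X_\eps(x) = \int_{\R^3}K_\eps(x-y)W(\dd y), \qquad K_\eps(z)=\theta(|z|/\eps)K(z),
\end{align}
in which $K(z)$ is the linear map that sends a vector $\xi$ to the matrix
\begin{align}
  \label{eq.K}
  K(z)\xi = \sqrt{\frac{15}{32\pi}}\;\frac{z(z\wedge\xi)^T+(z\wedge\xi)z^T}{|z|^{7/2}}\,\indi_{|z|\le1},
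\end{align}
and $\theta$ removes the singularity at distances below $\eps$.
The model has three ingredients:
\begin{enumerate}
\item The outer integral has the form of the Biot--Savart law, which makes $u_\eps$ divergence free.
  Its kernel $\phi_\eps(r)$ is a regularization of $r^{H-5/2}$, where $H$ is the Hurst exponent.
\item The matrix exponential describes the stretching of vorticity.
  Formula \eqref{eq.K} is the one that expresses the rate of strain through the vorticity,
  except that its homogeneity is modified to make $X_\eps$ logarithmically correlated.
\item The \emph{same} white noise appears in \eqref{eq.u} and in \eqref{eq.X}.
\end{enumerate}
The field \eqref{eq.u} was introduced by Chevillard, Robert and Vargas \cite{CRoV};
we use the parametrization of Pereira, Garban and Chevillard \cite{PGC}, with unit integral scale.
It addresses a problem that goes back to Kolmogorov, see \cite{Fri,RoV}:
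to construct a homogeneous, isotropic and incompressible random field
that is intermittent and obeys the four-fifths law.
The latter requires that the third moment of the longitudinal increment
\begin{align*}
  \Delta_\ell u = \ee\cdot\big(u(\ell\ee/2)-u(-\ell\ee/2)\big), \qquad |\ee|=1,
\end{align*}
is negative and proportional to $\ell$ for small $\ell>0$.
It expresses the transfer of energy to small scales,
and it has to persist as $\eps\to0$, which is the limit of infinite Reynolds number.
An earlier construction with a scalar exponential \cite{RoV} gave an incompressible intermittent field without energy transfer.
The matrix exponential, and its dependence on $W$, were introduced to repair this.
The model has since been adapted to other settings, such as magnetic fields \cite{DLF}.

The evidence in favor of \eqref{eq.u} is collected in \cite{PGC}.
Simulations show a negative third moment,
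and the first coefficient in its expansion in $\gamma$ at fixed $\eps$ has a non-trivial limit as $\eps\to0$.
On this basis, the field is described there as dissipative.
Results about the limit at fixed $\gamma>0$, however, have been available only for simplified models.
One is the \emph{independent model} of \cite{PGC},
in which the noise in \eqref{eq.u}, but not the one in \eqref{eq.X}, is replaced by an independent copy.
It is intermittent, and its law is trivially symmetric.
Its analysis rests on the matrix-valued multiplicative chaos of Chevillard, Rhodes and Vargas \cite{CRhV}.
Another is a scalar field on the line.
For that field, it is reported in \cite[Section 2.4]{CGRV} that the third moment is lost as $\eps\to0$,
and that the limiting variance depends on the regularization.
For the field \eqref{eq.u} itself, not even the limit of the variance was known \cite{PGC},
and the asymptotics as $\eps\to0$ are described in \cite[Section 2.3]{CGRV} as being out of reach.

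We solve this problem for all $\gamma>0$, under the following hypotheses on the two kernels.
\begin{assum}
  \label{ass.1}
  The function $\theta:[0,\infty)\to[0,1]$ is measurable, and there is a constant $C$ such that
  $\theta(r)\le Cr^2$ and $1-\theta(r)\le C/r$ for all $r>0$.
\end{assum}
The choice made in \cite{PGC} is $\theta(r)=(1+r^{-2})^{-7/4}$.
\begin{assum}
  \label{ass.2}
  For $\eps\ge0$, one has $\phi_\eps(r)=\varphi(r)(r^2+\eps^2)^{H/2-5/4}$,
  where $H\in(0,1)$, and where $\varphi$ is a Lipschitz function with $\varphi(0)=1$ that vanishes on $[1,\infty)$.
\end{assum}
Throughout the paper,
\begin{align}
  \label{eq.t}
  t = t_\eps := \int_0^1\theta(r/\eps)^2\,\frac{\dd r}r = \log\frac1\eps+O(1),
  \qquad c_\eps := 2\gamma\sqrt t\,e^{\gamma^2t}.
\end{align}
We shall see that $c_\eps^{-2}\E[e^{2\gamma X_\eps(x)}]\to\id$,
and that this normalization gives $u_\eps(x)$ a finite and positive limiting variance.
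For $x,\xi\in\R^3$ and $\eps\ge0$, set
\begin{align}
  \label{eq.fx}
  f^\eps_{x,\xi}(y) = \phi_\eps(|x-y|)\,(x-y)\wedge\xi .
\end{align}
Our main result is the following.

\begin{thm}
  \label{thm.main}
  Let Assumptions \ref{ass.1} and \ref{ass.2} hold, and let $\gamma^2<3/2$.
  There is a random measure $M$ on $\R^3$ with values in the positive semi-definite matrices,
  which is a function of $W$, does not depend on $\theta$, and satisfies $\E[M(\dd y)]=\id\,\dd y$,
  such that
  \begin{align}
    \label{eq.mix}
    \lim_{\eps\to0}\E\bigg[V\exp\bigg(i\sum_{j=1}^n\xi_j\cdot u_\eps(x_j)\bigg)\bigg]
    = \E\bigg[V\exp\bigg(-\frac12\int_{\R^3}f(y)^TM(\dd y)f(y)\bigg)\bigg]
  \end{align}
  for all $x_j,\xi_j\in\R^3$ and every bounded measurable function $V$ of $W$, where $f=\sum_jf^0_{x_j,\xi_j}$.
  The fields $u_\eps$ converge in law, also in $L^2_{\rm loc}$,
  to the mixture $u$ of centered Gaussian fields that is defined by \eqref{eq.mix}.
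  The independent model has the same limit.
  In particular, $u$ and $-u$ have the same law.

  All joint moments of $u_\eps$ of order less than $p_*:=\min(3/\gamma^2,\,2+2H/\gamma^2)$ converge to those of $u$,
  so the odd ones tend to zero.
  If $\gamma^2<\min(3/4,3H/2)$, then for every $\ell>0$
  \begin{align}
    \label{eq.rate}
    \E\big[(\Delta_\ell u_\eps)^3\big] = \big(27\gamma^2\,\Theta_\gamma(f_\ell)+o(1)\big)\sqrt t\,e^{-\gamma^2t/2},
  \end{align}
  where $f_\ell=f^0_{\ell\ee/2,\ee}-f^0_{-\ell\ee/2,\ee}$, and $\Theta_\gamma$ is the explicit integral \eqref{eq.Theta}.

  If instead $\gamma^2\ge3/2$, then $u_\eps(x)\to0$ in probability for every $x$.
\end{thm}
Thus there is no $\gamma$ for which the limit obeys the four-fifths law.
A different constant $c_\eps$ would not help, since the skewness of $\Delta_\ell u_\eps$ does not depend on it.
The rate in \eqref{eq.rate} is of order $\eps^{\gamma^2/2}\sqrt{\log(1/\eps)}$, and it cannot be improved in general:
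for small $\ell$, the coefficient is negative for small $\gamma$,
and it vanishes at most at isolated values of $\gamma$ (Proposition \ref{prp.sign}).
This very slow decay reconciles the theorem with the simulations, see Section \ref{sct.physics}.

We close the introduction with a description of the proof and of the methods that it borrows.

Section \ref{sct.prelim} introduces the scalar fields $v^TX_\eps(x)v$, where $v$ is a unit vector.
The basic observation is that each of them is \emph{independent} of the component $v\cdot W$ of the noise.
This is a probabilistic form of the fact, familiar from the work of Constantin and Fefferman \cite{CF},
that parallel vorticity vectors do not stretch each other.

In Section \ref{sct.covariance}, we replace $e^{\gamma X_\eps}$ by a multiple of the average of $vv^Te^{\beta v^TX_\eps v}$ over $v$.
For a suitable $\beta$ close to $\gamma$, the error is small enough to survive stochastic integration.
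Averages of scalar exponentials over directions have been used before for multi-dimensional branching Brownian motion \cite{BKLMZ,SBM}.
The replacement also yields $M$, as a projection of a scalar chaos \cite{Kah,Sha} on $\R^3\times\sphere$.
We cannot quote the existence of $M$ from \cite{CRhV},
which treats a slightly different covariance and is restricted to the $L^2$-phase, here $\gamma^2<3/4$.
The threshold $\gamma^2=3/2$ agrees with the one predicted there.

Section \ref{sct.clt} contains the central limit theorem.
Since $X_\eps$ depends on $W$, one cannot condition on the matrices.
We use instead the method of Nourdin, Nualart and Peccati \cite{NN,NNP} for Skorokhod integrals.
The work lies in Proposition \ref{prp.key}, which bounds the term that is caused by the dependence.
That estimate is made in $L^1$, one direction and one scale at a time, and it holds for all $\gamma$.
White noises with a multiplicative chaos as intensity are also known as limits of complex multiplicative chaos \cite{Lac,LRV}.

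In Section \ref{sct.degenerate}, the same estimate is combined with a truncation of thick points,
a standard device for scalar chaos \cite{Ber}, to treat $\gamma^2\ge3/2$.
Section \ref{sct.third} computes the third moment,
and Section \ref{sct.velocity} applies the results to $u_\eps$.
The facts that we quote from the literature are stated in the appendix.

\section{Notations and preliminary results}
\label{sct.prelim}

\subsection{Conventions}
Assumption \ref{ass.1} is always in force, and $\eps$ is so small that $t$ exceeds a large constant.
Constants $C,c>0$, and those implicit in $O(\cdot)$, may depend on $\gamma$, $\theta$ and on exponents of integrability,
but not on $\eps$, on points or on directions.

Let $\HH=L^2(\R^3;\R^3)$, with scalar product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$.
The norm of $L^q(\Omega)$ is $\|\cdot\|_q$, and $|\cdot|$ denotes both the Euclidean norm and operator norms.
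Random fields are taken in jointly measurable versions.
We write $\smat$ for the space of symmetric traceless $3\times3$-matrices,
and $\lambda(A)$ for the largest eigenvalue of $A\in\smat$.
Further,
\begin{align*}
  |z|_*=\max(|z|,\eps),\qquad \LL(z)=\log^+\frac1{|z|_*}.
\end{align*}
The letters $v,w$ stand for unit vectors, and $\sigma$ is the uniform probability measure on $\sphere$.
Define
\begin{align*}
  Q_v=\tfrac32vv^T-\tfrac12\id\in\smat,\qquad P(v,w)=w^TQ_vw=1-\tfrac32|v\wedge w|^2 .
\end{align*}
Since $\sigma\{w:|v\wedge w|\le s\}\le s^2$, one has for all $k,s\ge0$
\begin{align}
  \label{eq.angle}
  \int|v\wedge w|^ke^{-s|v\wedge w|^2}\sigma(\dd w)\le C_k(1+s)^{-1-k/2}.
\end{align}

\subsection{Directional fields}
By \eqref{eq.K}, we have $v^T(K(z)\xi)v=k^v(z)\cdot\xi$, with the even kernel
\begin{align}
  \label{eq.k}
  k^v(z)=\sqrt{\frac{15}{8\pi}}\;\frac{(v\cdot z)\,v\wedge z}{|z|^{7/2}}\,\indi_{|z|\le1},
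  \qquad\text{which satisfies}\qquad v\cdot k^v(z)=0 .
\end{align}
Put $k_\eps^v(z)=\theta(|z|/\eps)k^v(z)$, and
\begin{align*}
  Y_\eps(x,v):=v^TX_\eps(x)v=\int k_\eps^v(x-y)\cdot W(\dd y).
\end{align*}
We omit the index $\eps$ of $X$ and $Y$ where possible.
Assumption \ref{ass.1} implies
\begin{align}
  \label{eq.Kbound}
  |k^v_\eps(z)|\le|K_\eps(z)|\le C|z|_*^{-3/2}\indi_{|z|\le1}.
\end{align}
\begin{lem}
  \label{lem.cov}
  One has $\E[Y_\eps(x,v)Y_\eps(x,w)]=tP(v,w)$, and for all $\eps,\eps'\in(0,1]$,
  \begin{align}
    \label{eq.cov}
    \E\big[Y_\eps(x,v)Y_{\eps'}(y,w)\big]=P(v,w)\log^+\frac1{\max(|x-y|,\eps,\eps')}+O(1).
  \end{align}
  If $x\ne y$, then this covariance converges as $\eps,\eps'\to0$ to
  \begin{align*}
    \mathsf C_{v,w}(x-y):=\int k^v(z+x-y)\cdot k^w(z)\,\dd z .
  \end{align*}
\end{lem}
\begin{proof}
  The second and fourth moments of $\sigma$ give
  \begin{align*}
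    \int(v\cdot n)(w\cdot n)\,(v\wedge n)\cdot(w\wedge n)\,\sigma(\dd n)
    =\frac{(v\cdot w)^2}3-\frac{1+2(v\cdot w)^2}{15}=\frac2{15}P(v,w).
  \end{align*}
  Hence the integral of $k^v\cdot k^w$ over the sphere of radius $r\le1$ is $P(v,w)/r$.
  This proves the first claim.

  Let $h=x-y$ and $\rho=\max(|h|,\eps,\eps')$.
  The left-hand side of \eqref{eq.cov} is $\int k^v_\eps(z+h)\cdot k^w_{\eps'}(z)\,\dd z$.
  The region $|z|\le2\rho$ contributes $O(1)$.
  Indeed, by \eqref{eq.Kbound} the integrand is at most a constant times
  $|z+h|^{-3/2}|z|^{-3/2}$, or $\rho^{-3/2}|z|^{-3/2}$, or $|z+h|^{-3/2}\rho^{-3/2}$,
  according to whether $\rho$ equals $|h|$, $\eps$ or $\eps'$.
  For $2\rho<|z|\le1$, the integrand is $k^v(z)\cdot k^w(z)+O(\rho|z|^{-4})$, unless $|z+h|>1$.
  In that exceptional case $|z|\ge2/3$, and the error is bounded.
  Integration gives \eqref{eq.cov}.
  The last claim follows by dominated convergence.
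\end{proof}
In particular, the law of the Gaussian matrix $X_\eps(x)/\sqrt t$ does not depend on $\eps$.

\subsection{Stochastic integrals}
Let $D$ be the Malliavin derivative with respect to $W$, and let $\delta$ be its adjoint, the Skorokhod integral.
For $A\in\smat$ and $f\in\HH$, define
\begin{align}
  \label{eq.defF}
  G(A)=c_\eps^{-1}e^{\gamma A},\qquad U(x)=G(X_\eps(x))f(x),\qquad F_\eps(f)=\delta(U).
\end{align}
At fixed $\eps$, the integrand $U$ has Malliavin derivatives of all orders, with finite moments of all orders.
The precise meaning of \eqref{eq.u} is
\begin{align}
  \label{eq.uF}
  \xi\cdot u_\eps(x)=F_\eps(f^\eps_{x,\xi}).
\end{align}
\begin{rmk}
  No renormalization is hidden in this definition: $F_\eps(f)$ is the limit of ordinary Riemann sums.
  Let $f$ have compact support, and let $U^\eta$ be obtained by averaging $U$ over the cubes $I$ of a grid of mesh $\eta$.
  By \eqref{eq.product},
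  \begin{align*}
    \sum_IU^\eta|_I\cdot W(I)=\delta(U^\eta)+\sum_I\eta^{-3}\int_I\int_I\tr D_yU(x)\,\dd x\,\dd y .
  \end{align*}
  As $\eta\to0$, the first term tends to $\delta(U)$ in $L^2(\Omega)$ by \eqref{eq.meyer}.
  The norm of the second is at most a multiple of $\sup_{0<|z|\le2\eta}|K_\eps(z)|$, which tends to zero by Assumption \ref{ass.1}.
\end{rmk}
Let $W_v=v\cdot W$, and let $\CF_v$ be the $\sigma$-algebra generated by $v\wedge W$.
Then $W_v$ is a scalar white noise that is independent of $\CF_v$.
By \eqref{eq.k}, \emph{all the variables $Y_\eps(x,v)$ are $\CF_v$-measurable.}
If $h$ is an $\CF_v$-measurable scalar field with $\E\int h^2\,\dd x<\infty$, then
\begin{align}
  \label{eq.wiener}
  \delta(hv)=\int h(x)\,W_v(\dd x),
\end{align}
where the right-hand side is a Wiener integral conditionally on $\CF_v$.
Thus it is conditionally centered Gaussian, with variance $\int h^2\,\dd x$.
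For the product of a smooth function of $v\wedge W$ with a deterministic function,
\eqref{eq.wiener} follows from \eqref{eq.product}.
The general case follows because $\delta$ is closed.

\subsection{Matrix exponentials}
For $A\in\smat$ and $\alpha>0$, introduce the spherical average
\begin{align*}
  \Phi_\alpha(A)=\int vv^Te^{\alpha v^TAv}\,\sigma(\dd v).
\end{align*}
Derivatives with respect to $A$ are denoted by $\nabla$.
\begin{lem}
  \label{lem.exp}
  Let $A\in\smat$ have the eigenvalues $\lambda\ge\lambda-a\ge\lambda-b$,
  and let $\Pi$ be the orthogonal projection onto an eigenvector for $\lambda$.
  The following holds uniformly for $\alpha$ in compact subsets of $(0,\infty)$.
  \begin{itemize}
  \item[(i)] $e^{\alpha\lambda}\le C(1+|A|)\tr\Phi_\alpha(A)$.
  \item[(ii)] If $1\le a\le b\le2a$, then
    \begin{align*}
      \Phi_\alpha(A)=\frac{e^{\alpha\lambda}}{2\alpha\sqrt{ab}}\big(\Pi+O(1/a)\big).
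    \end{align*}
  \item[(iii)] For $j\ge0$, one has $|\nabla^je^{\alpha A}|\le\alpha^je^{\alpha\lambda}$.
    As $a\to\infty$, uniformly for $|B_1|,\ldots,|B_j|\le1$,
    \begin{align*}
      e^{-\alpha\lambda}\,\nabla^je^{\alpha A}[B_1,\ldots,B_j]=\alpha^j\tr(\Pi B_1)\cdots\tr(\Pi B_j)\,\Pi+o(1).
    \end{align*}
  \end{itemize}
\end{lem}
\begin{proof}
  In a basis of eigenvectors, $v^TAv=\lambda-av_2^2-bv_3^2$.
  This is at least $\lambda-2$ where $v_2^2+v_3^2\le(1+|A|)^{-1}$, which proves (i).

  By symmetry, $\Phi_\alpha(A)$ is diagonal in this basis.
  For even integrands, $\sigma$ can be replaced by the measure $\dd v_2\,\dd v_3/(2\pi v_1)$ on the unit disc,
  with $v_1=(1-v_2^2-v_3^2)^{1/2}$.
  The region $v_2^2+v_3^2\ge1/2$ contributes at most $e^{\alpha\lambda-\alpha a/2}$.
  On its complement, $v_1^{\pm1}=1+O(v_2^2+v_3^2)$, and Gaussian integration gives (ii).

  By Duhamel's formula, $\alpha^{-j}\nabla^je^{\alpha A}[B_1,\ldots,B_j]$ is the average of
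  \begin{align*}
    e^{\alpha s_0A}B_{\pi(1)}e^{\alpha s_1A}\cdots B_{\pi(j)}e^{\alpha s_jA}
  \end{align*}
  over the permutations $\pi$ and over the simplex $s_0+\cdots+s_j=1$, $s_i\ge0$.
  Now (iii) follows from $|e^{\alpha s(A-\lambda)}|\le1$ and $|e^{\alpha s(A-\lambda)}-\Pi|\le e^{-\alpha sa}$.
\end{proof}

\section{The limiting covariance}
\label{sct.covariance}
The aim of this section is to reduce the matrix exponential to scalar exponentials, and to construct $M$.
\begin{thm}
  \label{thm.chaos}
  Let $\gamma^2<3/2$.
  There is a random measure $M$ with values in the positive semi-definite matrices,
  which is a function of $W$, does not depend on $\theta$, and satisfies $\E[M(\dd x)]=\id\,\dd x$,
  such that for every $f\in\HH$,
  \begin{align*}
    c_\eps^{-2}\int f(x)^Te^{2\gamma X_\eps(x)}f(x)\,\dd x\;\to\;S(f):=\int f(x)^TM(\dd x)f(x)\qquad\text{in $L^1(\Omega)$}.
  \end{align*}
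\end{thm}

\subsection{Decomposition into directions}
In this subsection, $\gamma>0$ is arbitrary.
Our substitutes for the quantities in \eqref{eq.defF} are
\begin{align}
  \label{eq.deftG}
  \tG(A)=3\gamma\sqrt t\,e^{-\beta^2t}\Phi_\beta(A),\qquad \tU(x)=\tG(X(x))f(x),\qquad\tF=\delta(\tU),
\end{align}
where
\begin{align*}
  \beta:=\gamma+\frac1{2\gamma t}.
\end{align*}
With $\gamma$ in place of $\beta$, the relative error would be of order $t^{-1/2}$.
That would not suffice, because Meyer's inequality costs a factor $\sqrt t$.

Let $\CT$ be the set of all $A\in\smat$ with $|A-2\gamma tQ_v|\le t^{3/5}$ for some $v$.
Define the following functions on $\smat$:
\begin{align*}
  \Lambda(A)&=c_\eps^{-1}e^{\gamma\lambda(A)}, & m(A)&=e^{-2\gamma^2t}\tr\Phi_{2\gamma}(A)+e^{-2\beta^2t}\tr\Phi_{2\beta}(A),\\
  \omega(A)&=1+|A|/t, & \omega_\CT(A)&=t^2\omega(A)\indi_{A\notin\CT}.
\end{align*}
\begin{lem}
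  \label{lem.pointwise}
  Everywhere on $\smat$,
  \begin{align}
    \label{eq.pw1}
    |G|^2+|\tG|^2&\le C(1+\omega_\CT)\,m,\\
    \label{eq.pw2}
    |G-\tG|^2+t\,|\nabla(G-\tG)|^2&\le C(t^{-1/15}+\omega_\CT)\,m,\\
    \label{eq.pw3}
    \big|G^2-3e^{-2\gamma^2t}\Phi_{2\gamma}\big|&\le C(t^{-2/5}+\omega_\CT)\,m .
  \end{align}
\end{lem}
\begin{proof}
  Lemma \ref{lem.exp} gives $|G|^2+|\nabla G|^2\le C\Lambda^2\le C\omega m$,
  and Jensen's inequality gives $|\tG|^2+|\nabla\tG|^2\le Ctm$.
  This proves all three estimates outside of $\CT$.

  Now let $A$ be within distance one of $\CT$, and use the notation of Lemma \ref{lem.exp}.
  The eigenvalues of $2\gamma tQ_v$ are $2\gamma t$, $-\gamma t$, $-\gamma t$.
  Hence $s:=\lambda/(2\gamma t)=1+O(t^{-2/5})$ and $b-a=O(t^{3/5})$.
  Since $A$ is traceless, $a+b=3\lambda$, and so
  \begin{align*}
    \sqrt{ab}=3\gamma ts\,\big(1+O(t^{-4/5})\big).
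  \end{align*}
  Moreover, $\beta\lambda-\beta^2t=\gamma\lambda-\gamma^2t+s-1+O(1/t)$.
  Therefore, by Lemma \ref{lem.exp}(ii),
  \begin{align*}
    \tG(A)=\Lambda(A)\,\frac{e^{s-1}}s\,\big(\Pi+O(t^{-4/5})\big),\qquad
    3e^{-2\gamma^2t}\Phi_{2\gamma}(A)=\Lambda(A)^2\big(\Pi+O(t^{-2/5})\big).
  \end{align*}
  On the other hand, $G(A)=\Lambda(A)(\Pi+O(e^{-ct}))$, and $e^{s-1}/s=1+O(t^{-4/5})$.
  In this neighborhood of $\CT$, we thus have \eqref{eq.pw1}, \eqref{eq.pw3}, and
  \begin{align*}
    \Lambda^2\le Cm,\qquad|G-\tG|\le Ct^{-4/5}\Lambda,\qquad|\nabla^3(G-\tG)|\le\gamma^3\Lambda+\beta^3\tr\tG\le C\Lambda .
  \end{align*}
  Finally, $\Lambda$ changes at most by a factor $e^\gamma$ over a unit distance.
  A central difference quotient with step $\eta=t^{-4/15}$ shows that on $\CT$,
  \begin{align*}
    |\nabla(G-\tG)|\le C\big(t^{-4/5}\eta^{-1}+\eta^2\big)\Lambda\le Ct^{-8/15}\Lambda .
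  \end{align*}
  This proves \eqref{eq.pw2}.
\end{proof}
To integrate these estimates, write $\CE_\alpha(x,v)=\exp(\alpha Y(x,v)-\alpha^2t/2)$, and
\begin{align*}
  S_\eps(f)&=3\iint(f(x)\cdot v)^2\,\CE_{2\gamma}(x,v)\,\sigma(\dd v)\,\dd x,\\
  N_q(f)&=\sup_v\max_{\alpha\in\{2\gamma,2\beta\}}\bigg\|\int|f(x)|^2\CE_\alpha(x,v)\,\dd x\bigg\|_q .
\end{align*}
The quantity $N_q(f)$ depends on $\eps$, and $N_q(f)\ge N_1(f)=\|f\|^2=\E[S_\eps(f)]$.
We call $(q,q')$ \emph{admissible} if either $q=q'=1$, or $1<q<q'<\infty$.
\begin{prp}
  \label{prp.approx}
  For every $f\in\HH$ and every admissible $(q,q')$,
  \begin{align}
    \label{eq.ap1}
    \big\|\,\|\tU\|^2\big\|_q&\le CN_{q'}(f),\\
    \label{eq.ap2}
    \big\|F_\eps(f)-\tF\big\|_{2q}^2&\le Ct^{-1/15}N_{q'}(f),\\
    \label{eq.ap3}
    \E\big|\|U\|^2-S_\eps(f)\big|+\E\big|\|\tU\|^2-S_\eps(f)\big|&\le Ct^{-1/30}\|f\|^2 .
  \end{align}
\end{prp}
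\begin{proof}
  For a function $\psi$ on $\smat$, let $\nu(\psi)=\int|f(x)|^2(\psi m)(X(x))\,\dd x$.
  By Minkowski's inequality, $\|\nu(1)\|_{q'}\le2N_{q'}(f)$.
  We claim that
  \begin{align}
    \label{eq.bad}
    \|\nu(\omega_\CT)\|_q\le Ce^{-ct^{1/5}}N_{q'}(f).
  \end{align}
  Under the probability measure with density $\CE_\alpha(x,v)$, the matrix $X(x)$ is shifted by $\alpha tQ_v$,
  by Lemma \ref{lem.cov} and the Cameron--Martin formula.
  For $\alpha\in\{2\gamma,2\beta\}$, this shift is $2\gamma tQ_v+O(1)$.
  The Gaussian tail bound for $X(x)/\sqrt t$ thus gives $\E[\nu(\omega_\CT^n)]\le C_ne^{-ct^{1/5}}\|f\|^2$ for every $n\ge1$.
  This settles the case $q=1$.
  If $q>1$, choose $n$ with $(1-1/n)/q'+1/n\le1/q$.
  Two applications of H\"older's inequality yield
  \begin{align*}
    \|\nu(\omega_\CT)\|_q\le\big\|\nu(1)^{1-1/n}\nu(\omega_\CT^n)^{1/n}\big\|_q
    \le\|\nu(1)\|_{q'}^{1-1/n}\,\E[\nu(\omega_\CT^n)]^{1/n},
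  \end{align*}
  and \eqref{eq.bad} follows.

  Now \eqref{eq.ap1} is a consequence of \eqref{eq.pw1}.
  Since $\int|K_\eps|^2\,\dd z\le Ct$, the chain rule gives
  \begin{align*}
    \|D(U-\tU)\|_{\HH\otimes\HH}^2\le Ct\int|f(x)|^2\,\big|\nabla(G-\tG)(X(x))\big|^2\,\dd x .
  \end{align*}
  Hence \eqref{eq.ap2} follows from \eqref{eq.pw2} and Meyer's inequality \eqref{eq.meyer}.
  The first term in \eqref{eq.ap3} is controlled by \eqref{eq.pw3}.
  For the second, use in addition that $|\|U\|^2-\|\tU\|^2|\le\|U-\tU\|\,\|U+\tU\|$,
  together with \eqref{eq.pw1}, \eqref{eq.pw2} and the Cauchy--Schwarz inequality.
\end{proof}
Taking expectations in \eqref{eq.ap3} confirms that $c_\eps^{-2}\E[e^{2\gamma X_\eps(x)}]\to\id$.

\subsection{Existence of the matrix chaos}
\begin{proof}[Proof of Theorem \ref{thm.chaos}]
  Let $B$ be a ball.
  We apply Shamov's theorem from the appendix to the fields $2\gamma Y_\eps$ on $B\times\sphere$, along an arbitrary sequence $\eps\to0$.
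  For $h\in\HH$, the convolutions $k^v_\eps*h$ converge to $k^v*h$ in $L^2(B\times\sphere)$,
  because $k_\eps^v\to k^v$ in $L^1$, uniformly in $v$.
  The limit does not depend on $\theta$.
  The covariances converge in $L^2$, by Lemma \ref{lem.cov} and dominated convergence.
  Since $(2\gamma)^2<6$, estimate \eqref{eq.kahane} and Minkowski's inequality show that the total masses are bounded in $L^q(\Omega)$ for some $q>1$.

  Exhausting $\R^3$ by balls, we obtain a random measure $\mu$ on $\R^3\times\sphere$ with expectation $\dd x\,\sigma(\dd v)$,
  such that $\iint\psi\,\CE_{2\gamma}\,\sigma(\dd v)\,\dd x\to\int\psi\,\dd\mu$ in $L^1(\Omega)$ for every integrable $\psi$.
  Define
  \begin{align*}
    M(\dd x)=3\int_{\sphere}vv^T\mu(\dd x,\dd v).
  \end{align*}
  Then $S_\eps(f)\to S(f)$ in $L^1(\Omega)$, and \eqref{eq.ap3} finishes the proof.
\end{proof}

\section{Convergence to the Gaussian mixture}
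\label{sct.clt}
We turn to the stochastic integral itself.
\begin{thm}
  \label{thm.clt}
  Let $\gamma^2<3/2$.
  For every $f\in\HH$ and every bounded measurable function $V$ of $W$,
  \begin{align*}
    \E\big[Ve^{iF_\eps(f)}\big]\to\E\big[Ve^{-S(f)/2}\big].
  \end{align*}
\end{thm}

\subsection{The effect of the dependence}
In this subsection, $\gamma>0$ is again arbitrary.
Let
\begin{align*}
  g_v(x)=e^{\beta Y(x,v)-\beta^2t},\qquad h_v(x)=(f(x)\cdot v)\,g_v(x).
\end{align*}
These fields are $\CF_v$-measurable, one has $g_v(x)^2=\CE_{2\beta}(x,v)$, and by Lemma \ref{lem.cov},
\begin{align}
  \label{eq.gmom}
  \E[g_v(x)]=e^{-\beta^2t/2},\qquad\E[g_v(x)g_w(x)]=e^{-\frac32\beta^2t|v\wedge w|^2}.
\end{align}
Definition \eqref{eq.deftG} can be rewritten as
\begin{align}
  \label{eq.directions}
  \tU=3\gamma\sqrt t\int h_vv\,\sigma(\dd v),\qquad\tF=3\gamma\sqrt t\int\delta(h_vv)\,\sigma(\dd v).
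\end{align}
The integrands depend continuously on $v$ in all Malliavin--Sobolev norms.
The commutation rule \eqref{eq.commute} and formula \eqref{eq.wiener} give
\begin{align}
  \label{eq.DF}
  D\tF=\tU+3\gamma\beta\sqrt t\int Z_w\,\sigma(\dd w),\qquad Z_w(x):=\int k^w_\eps(y-x)\,h_w(y)\,W_w(\dd y).
\end{align}
The last integral is a vector orthogonal to $w$, again by \eqref{eq.k}.
Hence $|v\cdot Z_w(x)|\le|v\wedge w|\,|Z_w(x)|$.
For $\Gamma:=\langle D\tF,\tU\rangle$, it follows that
\begin{align}
  \label{eq.Gamma}
  \big|\Gamma-\|\tU\|^2\big|\le CR,\qquad
  R:=t\iint|v\wedge w|\int|f(x)|\,g_v(x)\,|Z_w(x)|\,\dd x\;\sigma(\dd v)\sigma(\dd w).
\end{align}
\begin{prp}
  \label{prp.key}
  For every $f\in\HH$ and every admissible $(q,q')$, one has $\|R\|_q\le Ct^{-1/2}N_{q'}(f)$.
\end{prp}
We decompose $Z_w$ according to scales.
Let $J=\lfloor\log(1/\eps)\rfloor=t+O(1)$ and $r_j=e^{-j}$.
Put $A_j=\{r_{j+1}<|z|\le r_j\}$ for $0\le j<J$, and $A_J=\{|z|\le r_J\}$.
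Let $Z_{w,j}(x)$ be the part of the integral $Z_w(x)$ with $y-x\in A_j$, and let
\begin{align*}
  f_j(x)=\bigg(r_j^{-3}\int_{|y-x|\le r_j}|f(y)|^2\,\dd y\bigg)^{1/2},\qquad\text{so that}\qquad\int f_j^2\,\dd x\le C\|f\|^2 .
\end{align*}
\begin{lem}
  \label{lem.shell}
  For $0\le j\le J$,
  \begin{align*}
    \E\big[g_v(x)\,|Z_{w,j}(x)|\big]\le Cf_j(x)\exp\Big(-\frac{\gamma^2}4(J-j)-\frac{\gamma^2}4\,t\,|v\wedge w|^2\Big).
  \end{align*}
\end{lem}
\begin{proof}
  Abbreviate $g=g_v(x)$, $Z=Z_{w,j}(x)$ and $P=P(v,w)$.
  Let $\bar Y=Y_{r_j}(x,w)$ be the field in direction $w$, regularized at the coarser scale $r_j$.
  By the Cauchy--Schwarz inequality,
  \begin{align}
    \label{eq.weighted}
    \E[g|Z|]^2\le\E\big[ge^{\beta\bar Y}\big]\;\E\big[ge^{-\beta\bar Y}\big]\;\E'\big[|Z|^2\big],
  \end{align}
  where $\E'$ refers to the probability measure with density proportional to $ge^{-\beta\bar Y}$.
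  By \eqref{eq.cov}, the variance of $Y(x,v)\pm\bar Y$ is $t+j\pm2Pj+O(1)$.
  The product of the first two factors in \eqref{eq.weighted} is therefore at most $Ce^{-\beta^2(J-j)}$.

  Under the new measure, $W$ is shifted by $\psi(y)=\beta\,(k^v_\eps-k^w_{r_j})(x-y)$.
  If $y-x\in A_j$, then by \eqref{eq.cov} this shift multiplies $h_w(y)$ by a deterministic factor
  \begin{align*}
    \kappa(y)=\exp\big(\beta^2(P-1)j+O(1)\big).
  \end{align*}
  Thus the new law of $Z$ is the original law of
  \begin{align*}
    \int_{x+A_j}k^w_\eps(y-x)\,\kappa(y)\,h_w(y)\,\big(W_w(\dd y)+w\cdot\psi(y)\,\dd y\big).
  \end{align*}
  On $x+A_j$, both $|k^w_\eps(y-x)|^2$ and $|\psi(y)|^2$ are at most $Cr_j^{-3}$; in particular $\int_{x+A_j}|\psi|^2\,\dd y\le C$.
  We apply the isometry of the conditional Wiener integral to the first part, and the Cauchy--Schwarz inequality to the second.
  Since $\E[h_w(y)^2]\le|f(y)|^2$, the result is
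  \begin{align*}
    \E'\big[|Z|^2\big]\le Cf_j(x)^2e^{2\beta^2(P-1)j}.
  \end{align*}
  Altogether,
  \begin{align*}
    \E[g|Z|]\le Cf_j(x)\exp\Big(-\frac{\beta^2}2(J-j)-\frac{3\beta^2}2\,j\,|v\wedge w|^2\Big).
  \end{align*}
  The claim follows, because $\beta\ge\gamma$ and $\frac14(J-j)+\frac32j|v\wedge w|^2\ge\frac14J|v\wedge w|^2$.
\end{proof}
\begin{proof}[Proof of Proposition \ref{prp.key}]
  Let $R_{v,w,j}=\int|f|\,g_v\,|Z_{w,j}|\,\dd x$.
  Lemma \ref{lem.shell} shows that
  \begin{align}
    \label{eq.Rj}
    \|R_{v,w,j}\|_q\le CN_{q'}(f)\,e^{-c(J-j)-ct|v\wedge w|^2}
  \end{align}
  if $q=q'=1$.
  Next, conditionally on $\CF_w$, the field $Z_{w,j}$ is a centered Gaussian element of $\HH$.
  Since $\int_{A_j}|k_\eps^w|^2\,\dd z\le C$, its conditional second moment is at most $C\int|f|^2g_w^2\,\dd x$.
  By the equivalence of Gaussian moments, $\|\,\|Z_{w,j}\|^2\|_{q'}\le CN_{q'}(f)$.
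  From $R_{v,w,j}^2\le\|Z_{w,j}\|^2\int|f|^2g_v^2\,\dd x$ we conclude that $\|R_{v,w,j}\|_{q'}\le CN_{q'}(f)$.
  Interpolation between $L^1(\Omega)$ and $L^{q'}(\Omega)$ now gives \eqref{eq.Rj} for all admissible pairs, with a smaller $c$.
  We sum over $j$ and use \eqref{eq.angle} with $k=1$, to find $\|R\|_q\le Ct\cdot t^{-3/2}N_{q'}(f)$.
\end{proof}

\subsection{The central limit theorem}
The following interpolation argument is of the type used in \cite{NN,NNP}.
\begin{proof}[Proof of Theorem \ref{thm.clt}]
  By \eqref{eq.ap2}, we may replace $F_\eps(f)$ by $\tF$.
  From \eqref{eq.Gamma}, Proposition \ref{prp.key}, \eqref{eq.ap3} and Theorem \ref{thm.chaos},
  we know that $\Gamma\to S(f)$ in $L^1(\Omega)$.
  From \eqref{eq.gmom} and \eqref{eq.directions}, we have for every $h\in\HH$
  \begin{align}
    \label{eq.weakzero}
    \E|\langle\tU,h\rangle|\le3\gamma\sqrt t\,e^{-\beta^2t/2}\|f\|\,\|h\|\to0 .
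  \end{align}
  Call a random variable cylindrical if it is a smooth function, bounded with all derivatives, of finitely many Wiener integrals.
  By density, we may assume that $V$ is cylindrical.
  Let $S'\ge0$ be cylindrical as well, and for $s\in[0,1]$ put
  \begin{align*}
    V_s=Ve^{-(1-s^2)S'/2},\qquad\Psi(s)=\E\big[V_se^{is\tF}\big].
  \end{align*}
  The duality \eqref{eq.duality} gives
  \begin{align*}
    \Psi'(s)=\E\big[(i\tF+sS')V_se^{is\tF}\big]
    =i\,\E\big[\langle DV_s,\tU\rangle e^{is\tF}\big]+s\,\E\big[(S'-\Gamma)V_se^{is\tF}\big].
  \end{align*}
  The first term tends to zero uniformly in $s$, by \eqref{eq.weakzero}.
  Hence
  \begin{align*}
    \limsup_{\eps\to0}\big|\E\big[Ve^{i\tF}\big]-\E\big[Ve^{-S'/2}\big]\big|\le\|V\|_\infty\,\E|S'-S(f)| .
  \end{align*}
  It remains to let $S'\to S(f)$ in $L^1(\Omega)$.
\end{proof}
\begin{rmk}
  For $f\neq0$, there is no convergence in probability.
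  A limit $F$ would satisfy $e^{iF}=e^{-S(f)/2}$, which forces $S(f)=0$, whereas $\E[S(f)]=\|f\|^2$.
\end{rmk}

\subsection{Moments}
\begin{prp}
  \label{prp.moments}
  For every $\gamma>0$, every $f\in\HH$ and every admissible $(q,q')$,
  \begin{align}
    \label{eq.moments}
    \|F_\eps(f)\|_{2q}^2\le CN_{q'}(f).
  \end{align}
  In particular, $\|F_\eps(f)\|_2\le C\|f\|$. Moreover, $\E[F_\eps(f)^2]\to\|f\|^2$.
\end{prp}
\begin{proof}
  By duality, $\E|\tF|^{2q}=(2q-1)\E[|\tF|^{2q-2}\Gamma]$.
  H\"older's inequality turns this into $\|\tF\|_{2q}^2\le(2q-1)\|\Gamma\|_q$.
  Now \eqref{eq.moments} follows from \eqref{eq.Gamma} and Propositions \ref{prp.approx} and \ref{prp.key}.
  The same results give $\E[\tF^2]=\E[\Gamma]=\E[S_\eps(f)]+o(1)$, and $\E[S_\eps(f)]=\|f\|^2$.
\end{proof}

\section{Degeneracy for strong intermittency}
\label{sct.degenerate}
Although the variance has a positive limit for every $\gamma$, it is carried by rare events once $\gamma^2$ reaches $3/2$.
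\begin{thm}
  \label{thm.zero}
  If $\gamma^2\ge3/2$, then $F_\eps(f)\to0$ in probability, for every $f\in\HH$.
\end{thm}
By Proposition \ref{prp.moments}, we may assume that $f$ is supported in a ball $B$.
Fix an integer $n$.
For $i=1,\ldots,n$, let $\eps_i=\eps^{i/n}$ and $t_i=it/n$,
and let $[x]_i$ be a point of $\eps_i\mathbb Z^3$ that is closest to $x$.
Define the $\CF_v$-measurable fields
\begin{align*}
  Y^i(x,v)=Y_{\eps_i}([x]_i,v),\qquad\chi_v(x)=\prod_{i=1}^n\indi\big\{Y^i(x,v)\le2\gamma t_i+t^{1/4}\big\}.
\end{align*}
Let $\pi_n$ be the probability that a standard Brownian motion is non-positive at the times $1,\ldots,n$.
Clearly $\pi_n\to0$ as $n\to\infty$.
\begin{lem}
  \label{lem.barrier}
  Let $\gamma^2\ge3/2$. Uniformly in $v$ and $x$,
  \begin{align*}
    \prb\{\chi_v\not\equiv1\text{ on }B\}\le C_B\,n\,e^{-2\gamma t^{1/4}},\qquad\E\big[\chi_v(x)g_v(x)^2\big]\le\pi_n+o(1).
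  \end{align*}
\end{lem}
\begin{proof}
  By \eqref{eq.cov}, the covariance of $Y^i(x,v)$ and $Y^j(x,v)$ is $\min(t_i,t_j)+O(1)$,
  and that of $Y^i(x,v)$ and $Y(x,v)$ is $t_i+O(1)$.
  On $B$, the map $x\mapsto[x]_i$ takes at most $C_Be^{3t_i}$ values.
  Markov's inequality for $e^{2\gamma Y^i}$ gives
  \begin{align*}
    \prb\big\{Y^i(x,v)>2\gamma t_i+t^{1/4}\big\}\le Ce^{-2\gamma^2t_i-2\gamma t^{1/4}} .
  \end{align*}
  Since $2\gamma^2\ge3$, a union bound proves the first claim.

  Under the density $g_v(x)^2$, the variable $Y^i(x,v)$ is shifted by $2\beta t_i+O(1)\ge2\gamma t_i-C$.
  So the expectation in the second claim is at most the probability that $Y^i(x,v)\le t^{1/4}+C$ for all $i$.
  This probability tends to $\pi_n$,
  because the Gaussian vector $(Y^i(x,v)/\sqrt t)_i$ has covariances $\min(i,j)/n+O(1/t)$.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.zero}]
  In view of \eqref{eq.ap2}, it suffices to show that $\E[\tF\arctan\tF]\to0$.
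  By \eqref{eq.wiener} and Lemma \ref{lem.barrier},
  \begin{align*}
    \E\big|\delta\big((1-\chi_v)h_vv\big)\big|\le\E\bigg[\bigg(\int(1-\chi_v)h_v^2\,\dd x\bigg)^{1/2}\bigg]
    \le\|f\|\;\prb\{\chi_v\not\equiv1\text{ on }B\}^{1/2}=o(t^{-1/2}).
  \end{align*}
  We can therefore insert $\chi_v$ into \eqref{eq.directions}.
  Duality and \eqref{eq.DF} then give
  \begin{align*}
    \E\big[\tF\arctan\tF\big]
    &=3\gamma\sqrt t\int\E\bigg[\frac{\langle D\tF,\chi_vh_vv\rangle}{1+\tF^2}\bigg]\sigma(\dd v)+o(1)\\
    &\le Ct\iiint|f(x)|^2\,\E\big[\chi_v(x)g_v(x)g_w(x)\big]\,\dd x\,\sigma(\dd v)\sigma(\dd w)+C\,\E[R]+o(1),
  \end{align*}
  with $C$ independent of $n$.
  The expectation under the integral has two upper bounds.
  One is $(\pi_n+o(1))^{1/2}$, by Lemma \ref{lem.barrier} and the Cauchy--Schwarz inequality.
  The other is $e^{-\frac32\beta^2t|v\wedge w|^2}$, by \eqref{eq.gmom}.
  We use their geometric mean and \eqref{eq.angle}.
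  Since $\E[R]\to0$, we obtain
  \begin{align*}
    \limsup_{\eps\to0}\E\big[\tF\arctan\tF\big]\le C\pi_n^{1/4}\|f\|^2 .
  \end{align*}
  As $n$ is arbitrary, the theorem follows.
\end{proof}

\section{Decay of the third moment}
\label{sct.third}
The third moment is much smaller than the error in \eqref{eq.ap2}, so we return to the exact integrand $U$.
Put $\tau=\sqrt t\,e^{-\gamma^2t/2}$, and
\begin{align}
  \label{eq.Theta}
  \Theta_\gamma(f)=\int(f(x)\cdot v)\,(f(y)\cdot w)^2\;v\cdot k^w(x-y)\;e^{2\gamma^2\mathsf C_{v,w}(x-y)}
  \,\sigma(\dd v)\,\sigma(\dd w)\,\dd x\,\dd y .
\end{align}
\begin{thm}
  \label{thm.third}
  Let $r\in(2,3]$ and $\gamma^2<\frac94-\frac9{2r}$.
  If $f_\eps\in\HH\cap L^r$ and $f_\eps\to f$ in $L^r$, then
  \begin{align*}
    \tau^{-1}\,\E\big[F_\eps(f_\eps)^3\big]\to27\gamma^2\,\Theta_\gamma(f).
  \end{align*}
\end{thm}
Fix $\kappa\in(0,\gamma^2)$ with $\frac32+2\gamma^2+\kappa<6-\frac9r$, and define
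\begin{align*}
  \zeta(z)=|z|^{-3/2-2\gamma^2-\kappa}\indi_{|z|\le2},\qquad\rho_\eps(z)=\eps^{\gamma^2-\kappa}|z|_*^{-3-\gamma^2+\kappa}.
\end{align*}
Then $\zeta\in L^s$ for $1/s=2-3/r$, and $\int\rho_\eps\,\dd z\le C$.
By the inequalities of H\"older and Young,
\begin{align}
  \label{eq.young}
  \int(\zeta*|f_1|)\,|f_2|\,\big(|f_3|+\rho_\eps*|f_3|\big)\,\dd x\le C\|f_1\|_{L^r}\|f_2\|_{L^r}\|f_3\|_{L^r}.
\end{align}
In particular, the integral \eqref{eq.Theta} converges absolutely, by \eqref{eq.cov}.

In the next lemma, indices refer to an orthonormal basis of $\HH$.
\begin{lem}
  \label{lem.cubic}
  One has $\E[\delta(U)^3]=6T_1+6T_2+2T_3$, where
  \begin{align*}
    T_1=\sum_{i,j}\E[U_iU_j\,D_iU_j],\quad
    T_2=\sum_{i,j,k}\E[U_i\,D_iD_kU_j\,D_jU_k],\quad
    T_3=\sum_{i,j,k}\E[D_iU_j\,D_jU_k\,D_kU_i].
  \end{align*}
\end{lem}
\begin{proof}
  All sums are contractions of Hilbert--Schmidt tensors with finite moments, so they converge absolutely.
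  Let $F=\delta(U)$.
  By \eqref{eq.duality} and \eqref{eq.commute},
  \begin{align*}
    \E[F^3]=2\,\E\big[F\|U\|^2\big]+2\sum_i\E\big[FU_i\,\delta(D_iU)\big].
  \end{align*}
  The first expectation equals $2T_1$.
  By the same rules, the last sum equals
  \begin{align*}
    \sum_{i,j}\E\Big[\big(U_j+\delta(D_jU)\big)U_i\,D_iU_j+F\,D_jU_i\,D_iU_j\Big]=T_1+(T_2+T_3)+2T_2 .
  \end{align*}
  This proves the formula.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm.third}]
  We apply Lemma \ref{lem.cubic} to $U=G(X)f_\eps$.
  Given at most three points $x_i$, directions $v_i$ and exponents $\alpha_i\in\{\gamma,2\gamma\}$,
  let $\E^*$ refer to the probability measure with density proportional to $\exp(\sum_i\alpha_iY(x_i,v_i))$.
  By \eqref{eq.cov}, under this measure the matrix $X(y)$ is shifted by
  \begin{align}
    \label{eq.shift}
    \sum_i\alpha_i\,\LL(y-x_i)\,Q_{v_i}+O(1).
  \end{align}
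  Consequently, all moments of $\omega(X(y))$ under $\E^*$ are bounded.

  \medskip\noindent\emph{Limit of $T_1$.}
  Since $2T_1=\E\langle U,D\|U\|^2\rangle$,
  \begin{align}
    \label{eq.T1}
    T_1=\frac12\iint\E\Big[f_\eps(y)^T\,\nabla(G^2)(X(y))\big[K_\eps(y-x)G(X(x))f_\eps(x)\big]\,f_\eps(y)\Big]\dd x\,\dd y .
  \end{align}
  Write $G=\sqrt t\,e^{-\gamma^2t}\,(\tr\Phi_\gamma)\,G_1$ and $\nabla(G^2)=e^{-2\gamma^2t}\,(\tr\Phi_{2\gamma})\,G_2$, with
  \begin{align*}
    G_1(A)=\frac{e^{\gamma A}}{2\gamma t\,\tr\Phi_\gamma(A)},\qquad
    G_2(A)=\frac{\nabla e^{2\gamma A}}{4\gamma^2t\,\tr\Phi_{2\gamma}(A)} .
  \end{align*}
  By Lemma \ref{lem.exp}, $|G_1|+|G_2|\le C\omega$.
  We express both traces as integrals over the sphere, and obtain
  \begin{multline}
    \label{eq.T1tilt}
    \tau^{-1}\,\E\big[G(X(x))\otimes\nabla(G^2)(X(y))\big]\\
    =\iint e^{2\gamma^2\E[Y(x,v)Y(y,w)]}\;\E^*\big[G_1(X(x))\otimes G_2(X(y))\big]\,\sigma(\dd v)\sigma(\dd w),
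  \end{multline}
  where $\E^*$ is formed with $\gamma Y(x,v)+2\gamma Y(y,w)$.
  It follows that the integrand in \eqref{eq.T1} is $\tau$ times a trilinear form in $f_\eps(x)$, $f_\eps(y)$, $f_\eps(y)$,
  whose norm is at most $C\zeta(x-y)$.
  By \eqref{eq.young}, we may replace $f_\eps$ by $f$, and pass to the limit under the integral.

  Let $x\ne y$.
  By \eqref{eq.shift}, we have $X(x)/t\to\gamma Q_v$ and $X(y)/t\to2\gamma Q_w$ in probability under $\E^*$.
  The gaps $a,b$ of these two matrices are asymptotic to $\frac32\gamma t$ and to $3\gamma t$, respectively.
  Parts (ii) and (iii) of Lemma \ref{lem.exp} therefore give
  \begin{align*}
    G_1(X(x))\to\tfrac32\gamma\,vv^T,\qquad G_2(X(y))[B]\to6\gamma\,(w^TBw)\,ww^T
  \end{align*}
  in probability, and the moment bounds allow us to insert these limits into \eqref{eq.T1tilt}.
  Since $w^T(K(y-x)v)w=v\cdot k^w(x-y)$, we arrive at $T_1/\tau\to\frac92\gamma^2\Theta_\gamma(f)$.
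  It remains to show that $T_2$ and $T_3$ are $o(\tau)$.

  \medskip\noindent\emph{Estimate for $T_3$.}
  For three points $x_1,x_2,x_3$, abbreviate $d_{ij}=|x_i-x_j|_*$, $\LL_{ij}=\LL(x_i-x_j)$ and $\Lambda_i=\Lambda(X(x_i))$.
  All integrals below are restricted to mutual distances at most two, and they are taken with respect to
  \begin{align*}
    \dd\mathbf x=\prod_{i=1}^3|f_\eps(x_i)|\,\dd x_i .
  \end{align*}
  Lemma \ref{lem.exp}(i) gives $\Lambda\le C\omega\sqrt t\,e^{-\gamma^2t}\tr\Phi_\gamma$.
  Hence, for every bounded random variable $\eta\ge0$,
  \begin{align}
    \label{eq.three}
    \E[\eta\,\Lambda_1\Lambda_2\Lambda_3]\le C\tau\,t\,\eps^{\gamma^2}(d_{12}d_{13}d_{23})^{-\gamma^2}
    \int\E^*[\eta^2]^{1/2}\,e^{-\frac32\gamma^2\LL_{23}|v_2\wedge v_3|^2}\prod_{i=1}^3\sigma(\dd v_i),
  \end{align}
  where $\E^*$ is formed with $\gamma\sum_iY(x_i,v_i)$.
  Here we have used \eqref{eq.cov}, the bounds $P(v_1,v_2)\le1$ and $P(v_1,v_3)\le1$, and $t^{3/2}e^{-3\gamma^2t/2}\le C\tau t\eps^{\gamma^2}$.

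  By \eqref{eq.Kbound}, Lemma \ref{lem.exp}(iii) and \eqref{eq.three} with $\eta=1$,
  \begin{align*}
    |T_3|\le C\tau\,t\,\eps^{\gamma^2}\int(d_{12}d_{13}d_{23})^{-3/2-\gamma^2}\,\dd\mathbf x .
  \end{align*}
  By symmetry, we may assume that $d_{23}\le d_{12}\le d_{13}$.
  Then
  \begin{align*}
    \eps^{\gamma^2}(d_{12}d_{13}d_{23})^{-3/2-\gamma^2}
    \le\eps^{\gamma^2}d_{23}^{-3-\gamma^2+\kappa}d_{12}^{-3/2-2\gamma^2-\kappa}
    \le\eps^\kappa\rho_\eps(x_2-x_3)\,\zeta(x_1-x_2).
  \end{align*}
  Thus \eqref{eq.young} yields $|T_3|\le C\tau\,t\,\eps^\kappa\|f_\eps\|_{L^r}^3=o(\tau)$.

  \medskip\noindent\emph{Estimate for $T_2$.}
  For this term, size estimates alone give only $O(\tau)$, and we need the orthogonality \eqref{eq.k} once more.
  For $A,A'\in\smat$, let
  \begin{align*}
    \eta(A,A')=e^{-\gamma\lambda(A)-\gamma\lambda(A')}
    \sup\Big|\nabla^2e^{\gamma A}\Big[B,\;K(n)\big(\nabla e^{\gamma A'}[B']\,\xi\big)\Big]\Big|,
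  \end{align*}
  where the supremum is over $B,B'\in\smat$ and $n,\xi\in\R^3$ of unit norm.
  By Lemma \ref{lem.exp}(iii), $\eta$ is bounded.
  Moreover, $\eta(A,A')\to0$ if both $A/t-2\gamma Q_w$ and $A'/t-2\gamma Q_w$ tend to zero, uniformly in $w$.
  Indeed, by the same lemma, the normalized expression is then asymptotically a bounded multiple of
  $w^T(K(n)w)w=w\cdot k^w(n)=0$.

  In $T_2$, we associate the points $x_1,x_2,x_3$ to the indices $i,j,k$.
  The summation over $k$ applies $K_\eps(x_2-x_3)$ to the derivative of $U(x_3)$,
  and inserts the result into $\nabla^2G(X(x_2))$.
  Hence, with $\eta=\eta(X(x_2),X(x_3))$,
  \begin{align}
    \label{eq.T2}
    |T_2|\le C\int d_{12}^{-3/2}d_{23}^{-3}\;\E[\eta\,\Lambda_1\Lambda_2\Lambda_3]\,\dd\mathbf x .
  \end{align}
  Introduce the weight
  \begin{align*}
    \varpi=(1+\LL_{12}+\LL_{13})\,(1+|t-\LL_{23}|)\,(1+\LL_{23}|v_2\wedge v_3|^2)\ge1 .
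  \end{align*}
  If $\varpi\le\sqrt t$, then the shifts \eqref{eq.shift} of $X(x_2)$ and of $X(x_3)$ are both $2\gamma tQ_{v_2}+O(t^{3/4})$,
  so that $\E^*[\eta^2]\to0$ uniformly.
  If $\varpi>\sqrt t$, then trivially $\eta\le Ct^{-1/2}\varpi$.
  In either case, $\E^*[\eta^2]^{1/2}\le o(1)\,\varpi$, uniformly in the points and directions.
  By \eqref{eq.angle}, and since $t\le(1+\LL_{23})(1+|t-\LL_{23}|)$,
  \begin{align*}
    t\int\varpi\,e^{-\frac32\gamma^2\LL_{23}|v_2\wedge v_3|^2}\sigma(\dd v_3)
    &\le C(1+\LL_{12}+\LL_{13})(1+|t-\LL_{23}|)^2\\
    &\le C\min(d_{12},d_{13})^{-\kappa}\,(d_{23}/\eps)^\kappa .
  \end{align*}
  Inserting this into \eqref{eq.three} and \eqref{eq.T2}, we obtain
  \begin{align*}
    |T_2|\le o(\tau)\int\big(\zeta(x_1-x_2)+\zeta(x_1-x_3)\big)\,\rho_\eps(x_2-x_3)\,\dd\mathbf x .
  \end{align*}
  The integral is bounded, by \eqref{eq.young}.
\end{proof}

\section{Application to the velocity field}
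\label{sct.velocity}

\subsection{Proof of the main theorem}
\begin{proof}[Proof of Theorem \ref{thm.main}]
  By Assumption \ref{ass.2},
  \begin{align}
    \label{eq.fbound}
    |f^\eps_{x,\xi}(y)|\le C|\xi|\,|x-y|^{H-3/2}\indi_{|x-y|\le1}.
  \end{align}
  Hence $f^\eps_{x,\xi}\to f^0_{x,\xi}$ in $L^r$ whenever $1/r>1/2-H/3$, and in particular in $\HH$.
  By \eqref{eq.uF} and Proposition \ref{prp.moments},
  the difference of $\sum_j\xi_j\cdot u_\eps(x_j)$ and $F_\eps(f)$ tends to zero in $L^2(\Omega)$.
  So \eqref{eq.mix} follows from Theorems \ref{thm.chaos} and \ref{thm.clt},
  and the statement for $\gamma^2\ge3/2$ follows from Theorem \ref{thm.zero}.
  In the independent model, the analogue of $F_\eps(f)$ is centered Gaussian given $W$, with variance $\|U\|^2$.
  There, \eqref{eq.mix} follows directly from Theorem \ref{thm.chaos}.

  By Proposition \ref{prp.moments} and the continuity of translations in $\HH$,
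  \begin{align*}
    \lim_{\eta\to0}\,\limsup_{\eps\to0}\,\sup_{|x-x'|\le\eta}\E|u_\eps(x)-u_\eps(x')|^2=0,
  \end{align*}
  and $u$ is uniformly continuous in mean square.
  For a ball $B$, the fields $u_\eps$ and $u$ are thus approximated in $L^2(\Omega\times B)$, uniformly for small $\eps$,
  by their piecewise constant interpolations on a fixed fine grid.
  These interpolations converge in law by \eqref{eq.mix}.
  This proves convergence in law in $L^2_{\rm loc}$.

  Next, let $1<q<q'<p_*/2$.
  Choose $\bar\alpha>2\gamma$ such that $q'<6/\bar\alpha^2$ and $\bar\alpha^2(q'-1)<4H$.
  For small $\eps$, we have $2\beta\le\bar\alpha$.
  We split the support in \eqref{eq.fbound} into dyadic annuli and apply \eqref{eq.kahane}:
  \begin{align*}
    N_{q'}(f^\eps_{x,\xi})\le C|\xi|^2\sum_{j\ge0}2^{j(3-2H)}\,2^{-j(3-\bar\alpha^2(q'-1)/2)}<\infty .
  \end{align*}
  By \eqref{eq.moments}, $u_\eps(x)$ is bounded in $L^{2q}(\Omega)$.
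  The moments of order less than $p_*$ therefore converge, by uniform integrability.

  Finally, if $\gamma^2<\min(3/4,3H/2)$, then there is an $r\in(2,3]$ with $\frac12-\frac H3<\frac1r<\frac12-\frac{2\gamma^2}9$.
  Theorem \ref{thm.third} applies with this $r$, and gives \eqref{eq.rate}.
\end{proof}

\subsection{The sign of the third moment}
\begin{prp}
  \label{prp.sign}
  There is a constant $C_H>0$ such that $\ell^{-3H}\Theta_0(f_\ell)\to-C_H$ as $\ell\to0$.
  For every sufficiently small $\ell$, the function $\gamma\mapsto\Theta_\gamma(f_\ell)$ is negative near zero,
  and it has only isolated zeros in the range $\gamma^2<\min(3/4,3H/2)$.
\end{prp}
\begin{proof}
  By \eqref{eq.cov} and \eqref{eq.young},
  $\Theta_\gamma(f_\ell)$ is a holomorphic function of $\gamma^2$ in the disc of radius $\min(3/4,3H/2)$.
  So the second assertion follows from the first.

  For $A\in\smat$, one has $\int(\xi\cdot w)^2\,w^TAw\,\sigma(\dd w)=\frac2{15}\xi^TA\xi$.
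  Therefore
  \begin{align}
    \label{eq.Theta0}
    \Theta_0(f)=\frac2{45}\iint f(y)^T\big(K(z)f(y-z)\big)f(y)\,\dd z\,\dd y .
  \end{align}
  Choose coordinates with $\ee=\ee_3$.
  As $\ell\to0$, the functions $\ell^{3/2-H}f_\ell(\ell y)$ converge almost everywhere to
  \begin{align*}
    f_*(y)=\psi(y)\,\ee\wedge y,\qquad\psi(y)=|y-\ee/2|^{H-5/2}-|y+\ee/2|^{H-5/2}.
  \end{align*}
  They are bounded by $C\sum_\pm|y\pm\ee/2|^{H-3/2}$ for $|y|\le2$,
  and by $C|y|^{H-5/2}$ for $|y|>2$, because $\varphi$ is Lipschitz with compact support.
  This majorant lies in $L^r$ for all $r$ near $2$, so its convolution with $|z|^{-3/2}$ is bounded.
  By dominated convergence, $\ell^{-3H}\Theta_0(f_\ell)$ tends to the integral \eqref{eq.Theta0} for $f_*$,
  with the cutoff $\indi_{|z|\le1}$ removed from $K$.

  We show that the inner integral is negative for almost every $y$.
  By axial symmetry, we may assume that $y_2=0$, so that $f_*(y)=y_1\psi(y)\ee_2$.
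  Since $(\ee_2\wedge z)\cdot(\ee_3\wedge(y-z))=z_2z_3$, formula \eqref{eq.k} shows that the inner integral equals
  \begin{align*}
    \sqrt{\frac{15}{8\pi}}\,|f_*(y)|^2\int\frac{z_2^2z_3}{|z|^{7/2}}\,\psi(y-z)\,\dd z
    =\sqrt{\frac{15}{8\pi}}\,|f_*(y)|^2\,\big(I_3(y-\ee/2)-I_3(y+\ee/2)\big).
  \end{align*}
  Here we have symmetrized in $z$, and $I_3$ is the third component of the absolutely convergent integral
  \begin{align*}
    I(y)=\frac12\int\frac{z_2^2\,z}{|z|^{7/2}}\,\big(|y-z|^{H-5/2}-|y+z|^{H-5/2}\big)\,\dd z .
  \end{align*}
  The map $I$ is homogeneous of degree $H$, and it commutes with the orthogonal maps that preserve the line $\R\ee_2$.
  Moreover, $y\cdot I(y)>0$, because the difference in the integrand has the sign of $y\cdot z$.
  On the plane $y_2=0$, it follows that $I(y)=c|y|^{H-1}y$ with $c>0$.
  Since $H>0$, the function $I_3$ is strictly increasing in $y_3$ on this plane, and the claim follows.
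\end{proof}

\subsection{Example: the parameters of turbulence}
\label{sct.physics}
The values proposed in \cite{PGC} are $H=1/3$ and $\gamma^2=0.067$.
All statements of Theorem \ref{thm.main} for $\gamma^2<3/2$ apply, with $p_*>11$.
The structure functions of orders $3,5,\ldots,11$ tend to zero.
Those of orders $2,4,\ldots,10$ tend to the ones of the limiting independent model.
This accounts for the observation in \cite{PGC} that both models show similar intermittency at order four.

The negative skewness seen in the simulations is consistent with the sign in Proposition \ref{prp.sign},
and it does not conflict with \eqref{eq.rate}.
The factor $\sqrt t\,e^{-\gamma^2t/2}$ only starts to decrease at $t=1/\gamma^2\approx15$.
The finest resolution in \cite{PGC} corresponds to $\eps=1/512$ in our units, for which $\gamma^2\log(1/\eps)<0.42$.
Likewise, an expansion to first order in $\gamma$ at fixed $\eps$ cannot detect the factor $e^{-\gamma^2t/2}$.
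The energy transfer in \eqref{eq.u} is thus an effect of finite resolution.

\section{Appendix}
The following known results have been used.
\begin{itemize}
\item \textbf{Cameron--Martin formula.}
  Let $\psi\in\HH$.
  Under the probability measure with density proportional to $\exp(\int\psi\cdot W(\dd y))$,
  the noise has the law that $W(\dd y)+\psi(y)\,\dd y$ has under $\prb$.
\item \textbf{Malliavin calculus} \cite[Sections 1.3 and 1.5]{Nua}.
  The operator $\delta$ is closed.
  For $V\in\mathbb D^{1,2}$, $h\in\HH$ and $U$ in the domain of $\delta$,
  \begin{align}
    \label{eq.duality}
    \E[V\delta(U)]&=\E\langle DV,U\rangle,\\
    \label{eq.product}
    \delta(Vh)&=V\delta(h)-\langle DV,h\rangle,
  \end{align}
  and $\delta(h)$ is the Wiener integral of $h$.
  For $U\in\mathbb D^{2,2}(\HH)$,
  \begin{align}
    \label{eq.commute}
    D_x\delta(U)=U(x)+\delta(D_xU).
  \end{align}
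  For $p>1$ and $U\in\mathbb D^{1,p}(\HH)$, Meyer's inequality states that
  \begin{align}
    \label{eq.meyer}
    \|\delta(U)\|_p\le C_p\Big\|\big(\|U\|^2+\|DU\|_{\HH\otimes\HH}^2\big)^{1/2}\Big\|_p .
  \end{align}
\item \textbf{Moments of scalar chaos.}
  Let $1<q<6/\bar\alpha^2$.
  For all $\alpha\in[0,\bar\alpha]$ and all balls $B$ of radius $\rho\le1$, uniformly in $\eps$ and $v$,
  \begin{align}
    \label{eq.kahane}
    \bigg\|\int_B\CE_\alpha(x,v)\,\dd x\bigg\|_q\le C\rho^{3-\bar\alpha^2(q-1)/2}.
  \end{align}
  For a star scale invariant chaos with parameter $\bar\alpha$, this bound is \cite[Theorems 2.11 and 2.14]{RV},
  and Jensen's inequality extends it to the martingale approximations.
  By \eqref{eq.cov}, the covariance of $\alpha Y_\eps(\cdot,v)$ is, up to an additive constant,
  dominated by that of the approximation at scale $\eps$.
  Kahane's convexity inequality \cite{Kah}, \cite[Theorem 2.1]{RV} then gives \eqref{eq.kahane}.
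\item \textbf{Shamov's theorem} \cite[Theorem 25 and Corollary 5]{Sha}.
  We need the following special case.
  Let $(T,\nu)$ be a standard finite measure space, let $y_n:T\to\HH$ be bounded and measurable, and put
  \begin{align*}
    \mu_n(\dd s)=\exp\big(\delta(y_n(s))-\tfrac12\|y_n(s)\|^2\big)\,\nu(\dd s).
  \end{align*}
  Suppose that $\langle y_n(\cdot),h\rangle$ converges in $L^2(\nu)$ for every $h\in\HH$,
  that $\langle y_n(s),y_n(s')\rangle$ converges in $L^2(\nu\otimes\nu)$,
  and that the masses $\mu_n(T)$ are uniformly integrable.
  Then there is a random measure $\mu$ with expectation $\nu$
  such that $\int\psi\,\dd\mu_n\to\int\psi\,\dd\mu$ in $L^1(\Omega)$ for all $\psi\in L^1(\nu)$.
  As a function of $W$, it is determined by the limits of $\langle y_n(\cdot),h\rangle$.
\end{itemize}

\end{document}
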